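\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\def\qed{\hfill$\Box$}
\newcommand{\Xp}{\boldsymbol{X}}
\newcommand{\Cp}{\boldsymbol{C}}
\newcommand{\Ahat}{\hat{A}}
\newcommand{\Dmin}{D_{\rm min}}
\newcommand{\Dav}{D_{\rm av}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\Qbar}{\overline{Q}}
\newcommand{\Qtilde}{\widetilde{Q}}
\newcommand{\IND}{\mathbb{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bydef}{\triangleq}
\newcommand{\essinf}{\mathop{\rm ess\,inf}}
\newcommand{\law}{\mathop{\rm law}}

\title{Mismatched Codebooks and the Information in the Index:\\
A Short Proof of the Entropy-Coding Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract --- }
A stationary ergodic source can be compressed by sending the position of
its first close match in a memoryless random codebook. Kontoyiannis and
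Zamir gave a single-letter bound on the rate achieved when this position
is entropy-coded given the codebook, for an arbitrary codebook
distribution. We give a short proof of their theorem, in its full
generality and under a slightly weaker moment condition. The saving due to
entropy-coding is the mutual information between the index and the
codebook, and one data processing inequality, used twice, bounds it from
below. The proof needs no conditional limit theorem, no large deviations
theorem, and no partition of the alphabet or of the codebook. Combined with
Marton's coupling inequality, the same argument also gives the exact rate
for sources with memory, as conjectured by Kontoyiannis and Zamir.

\section{Introduction}

\subsection{Mismatch and the Entropy of the Index}

Suppose that a source with marginal $P$ is described by the index of the
first word that matches it within distortion $D$, in a codebook whose
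letters are drawn independently from a distribution $Q$. Sending this index
as an integer costs $R(P,Q,D)$ bits per symbol, a rate studied by Yang and
Kieffer \cite{YK} and by Dembo and Kontoyiannis \cite{DK}, among others.
When $Q$ is poorly matched to the source, most codewords are almost never
used, and an entropy coder that knows the codebook can exploit this.

For discrete memoryless sources, Zamir \cite{Z} showed that the saving is
the relative entropy $H(Q^*\|Q)$, where $Q^*$ is the ``favorite type'' of
Zamir and Rose \cite{ZR}. The main theorem of Kontoyiannis and Zamir
\cite[Theorem~1]{KZ} says that at least this much is saved for stationary
ergodic sources, on general alphabets and with unbounded distortion
measures.

Their proof is the only one we know of. It derives an almost sure
conditional limit theorem from the G\"artner--Ellis theorem, and uses it to
find the empirical distribution of the matching word. It then partitions
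the reproduction alphabet, extracts the sub-codebook of words of nearly the
right type, and computes their matching exponent by Sanov's theorem and a
second use of G\"artner--Ellis. Finally, it quantizes that exponent and
bounds the entropy of a mixture of truncated geometric distributions.

Related one-shot bounds have appeared since. Li and El Gamal \cite{LE} and
Hill {\em et al.}\ \cite{HALF} treat channel simulation, with candidates
drawn from the output distribution of the simulated channel. Kostina
\cite{Ko} bounds the entropy of the first-match index after dropping the
conditioning on the codebook. These works do not evaluate the saving under
mismatch.

\subsection{Discussion of Main Results}

Write $K$ for the (truncated) index, $\Cp_n$ for the codebook of
block-length $n$, and $R=R(P,Q,D)$. We start from the identity
\[
H(K|\Cp_n)=H(K)-I(K;\Cp_n).
\]
The usual random coding argument gives $H(K)\le nR+o(n)$. Let $\Wbar_n$ be
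the joint law of a source letter and the corresponding letter of the
selected word, at a uniformly chosen position, and let $\Qbar_n$ be its
second marginal. Data processing gives
\[
nH(\Wbar_n\|P\times Q)\le H(K)
\qquad\mbox{and}\qquad
nH(\Qbar_n\|Q)\le I(K;\Cp_n).
\]
By the first inequality, $\Wbar_n$ nearly solves the minimization that
defines $R$, and this forces $\Qbar_n\to Q^*$. By the second, the saving is
then at least $H(Q^*\|Q)$ bits per symbol, which is the theorem.

Two background facts are shared with \cite{KZ}, where they are quoted from
\cite{DK}: the form of the minimizer that defines $R$, and the growth rate
of the index. Of the latter we need only an upper bound in probability.
Both are proved here. The remaining steps of the original argument
(Theorems~2 and~3, Lemmas~1--5 and Section~5.2 of \cite{KZ}) are replaced
by Sections~\ref{s:select} and~\ref{s:proof} below. The almost sure limit
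theorems of \cite{KZ}, which have their own interest, are neither used nor
reproved.

The ingredients have well-known ancestors. Russo and Zou \cite{RZ} bound
the bias of a selected sample by the mutual information between its index
and the data; our selection lemma is a relative entropy form of that idea,
read as a lower bound on the information. Deducing the convergence of a
marginal from superadditivity and a Pythagorean identity is Csisz\'ar's
method \cite{C75,C84}. That the statistics of a good source code approach
those of the optimal test channel is a familiar principle \cite{WO,SC}. Our
contribution is to apply these ideas to the information that the index
carries about the codebook.

Section~\ref{s:setting} describes the coding scheme and states the theorem,
and Section~\ref{s:main} proves it. The two background facts are proved in
the Appendix. Section~\ref{s:memory}, which is not needed for the main
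theorem, establishes the exact rate conjectured in \cite[Section~6]{KZ}.

\section{The Performance of the Entropy-Coded Scheme}
\label{s:setting}

\subsection{Notation and Definitions}

The setting is that of \cite{KZ}. The source alphabet $A$ and the
reproduction alphabet $\Ahat$ are Polish spaces. The source
$\Xp=\{X_n\,;\,n\ge1\}$ is stationary and ergodic, $P_n$ is the law of
$X_1^n=(X_1,\ldots,X_n)$, and $P=P_1$. For a measurable
$\rho:A\times\Ahat\to[0,\infty)$, put
$\rho_n(x_1^n,y_1^n)=\frac1n\sum_i\rho(x_i,y_i)$. Given a probability
measure $Q$ on $\Ahat$, let
\[
\Dmin\bydef E_P\Big[\essinf_{Y\sim Q}\rho(X,Y)\Big],
\qquad
\Dav\bydef E_{P\times Q}[\rho].
\]
Throughout, $\Dmin<D<\Dav<\infty$.

Logarithms are to base 2, $H(\cdot\|\cdot)$ is relative entropy, and $I(W)$
is the mutual information of a pair with joint law $W$. Call a law $W$ on
$A\times\Ahat$ {\em admissible} if its first marginal is $P$ and
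$E_W[\rho]\le D$. Writing $W_Y$ for the second marginal, define
\begin{align*}
R=R(P,Q,D)&\bydef\inf\{H(W\|P\times Q):\ W\mbox{ admissible}\},\\
I_m(P\|\Qtilde,D)&\bydef\inf\{I(W):\ W\mbox{ admissible},\ W_Y=\Qtilde\}.
\end{align*}
The favorite type is
\begin{equation}
Q^*=Q^*_{P,Q,D}\bydef\mathop{\rm arg\,min}_{\Qtilde}
\big[I_m(P\|\Qtilde,D)+H(\Qtilde\|Q)\big];
\label{eq:fav}
\end{equation}
Lemma~A below shows that it exists and is unique.

We freely use the chain rules, the data processing inequality, the
convexity of relative entropy and Pinsker's inequality. We also use lower
semicontinuity: if $\nu_n\to\nu$ in total variation, then
$\liminf_nH(\nu_n\|Q)\ge H(\nu\|Q)$. See \cite{G} for these facts on
general alphabets.

\subsection{Random Codebooks and Coding of the Index}

The codebook $\Cp_n=\{Y_1^n(j)\,;\,j\ge1\}$ is independent of $\Xp$, and
its letters $Y_i(j)$ are i.i.d.\ with law $Q$. Fix $b>R$, put
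$M_n=\lfloor2^{nb}\rfloor$, and let
\[
N_n\bydef\inf\{j\ge1:\rho_n(X_1^n,Y_1^n(j))\le D\},
\qquad
N_n'\bydef\min\{N_n,M_n+1\},
\]
where $\inf\emptyset=\infty$. On the overflow event $F_n=\{N_n>M_n\}$ the
encoder falls back on a scalar quantizer, provided by the following
condition.

\medskip

($p$SQC): There is a measurable $q:A\to\Ahat$ with finite or countable
range such that $\rho(x,q(x))\le D$ for all $x$, and
$E[(-\log\mu(q(X_1)))^p]<\infty$, where $\mu$ is the law of $q(X_1)$.

\medskip

The encoder describes $N_n'$ with a prefix code matched to its conditional
law given $\Cp_n$, at a mean cost of $H(N_n'|\Cp_n)+O(1)$ bits. On $F_n$ it
also sends $q(X_1),\ldots,q(X_n)$, using
$\sum_i\lceil-\log\mu(q(X_i))\rceil$ bits. The distortion is thus at most
$D$ in every case. Let $\calL_n(X_1^n)$ be the total length.

\medskip

{\em Theorem~1. The Entropy-Coding Bound} \cite{KZ}:
Let $\Xp$ be stationary and ergodic with marginal $P$, let $Q$ be any
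codebook distribution with $\Dav<\infty$, and let $D\in(\Dmin,\Dav)$ and
$b>R(P,Q,D)$. If ($p$SQC) holds for some $p\ge1$, then
\begin{equation}
\limsup_{n\to\infty}\frac1nE[\calL_n(X_1^n)]
=\limsup_{n\to\infty}\frac1nH(N_n'|\Cp_n)
\le I_m(P\|Q^*,D)\quad\mbox{bits/symbol},
\label{eq:main}
\end{equation}
the expectation being over the source and the codebook.

\medskip

In \cite{KZ} it is assumed that $p>1$. The case $p=1$ asks only that
$H(q(X_1))<\infty$. By Lemma~A the right-hand side of (\ref{eq:main})
equals $R-H(Q^*\|Q)$, so entropy-coding saves at least $H(Q^*\|Q)$ bits per
symbol.

\section{The Information in the Index}
\label{s:main}

\subsection{Preliminaries}

We first record the two known facts mentioned in the Introduction; cf.\
\cite{DK}. Their proofs are in Appendices~A and~B. For $s\ge0$, let $W_s$
be the law whose density with respect to $P\times Q$ is
\[
w_s(x,y)\bydef\frac{2^{-s\rho(x,y)}}{z_s(x)},
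\qquad\mbox{where }\ z_s(x)\bydef E_Q\big[2^{-s\rho(x,Y)}\big].
\]

{\em Lemma~A. The Minimizer}:
There is a unique $s^*>0$ for which $W^*\bydef W_{s^*}$ has
$E_{W^*}[\rho]=D$. Moreover:
\begin{itemize}
\item[(i)] $R=H(W^*\|P\times Q)<\infty$, and every $W$ with first marginal
$P$ and $E_W[\rho]<\infty$ satisfies
\begin{equation}
H(W\|W^*)=H(W\|P\times Q)-R+s^*\big(E_W[\rho]-D\big).
\label{eq:pyth}
\end{equation}
\item[(ii)] The unique minimizer in (\ref{eq:fav}) is $Q^*=W^*_Y$, and
$I_m(P\|Q^*,D)=I(W^*)=R-H(Q^*\|Q)$.
\item[(iii)] For every $a>R$ there is an $s$ with $E_{W_s}[\rho]<D$ and
$H(W_s\|P\times Q)<a$.
\end{itemize}

{\em Lemma~B. Random Coding}:
As $n\to\infty$, $\Pr(F_n)\to0$ and $H(N_n')\le nR+o(n)$.

\subsection{A Selection Lemma}
\label{s:select}

Let $K$ be any random index with finitely many values, which may depend on
both the source and the codebook. Let $Z_1^n=Y_1^n(K)$ be the selected
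word, and define
\[
\Wbar_n\bydef\frac1n\sum_{i=1}^n\law(X_i,Z_i),
\qquad
\Qbar_n\bydef\frac1n\sum_{i=1}^n\law(Z_i).
\]
These measures are not random, and the marginals of $\Wbar_n$ are $P$ and
$\Qbar_n$.

\medskip

{\em Lemma~1. Selection}:
\begin{align}
nH(\Wbar_n\|P\times Q)&\le H(K),\label{eq:sel1}\\
nH(\Qbar_n\|Q)&\le I(K;\Cp_n).\label{eq:sel2}
\end{align}

{\em Proof.}
Let $C_i=(Y_i(1),Y_i(2),\ldots)$ be the $i$th column of the codebook, and
consider the map $(x_1^n,j,c)\mapsto(x_i,c(j))$. It sends the joint law of
$(X_1^n,K)$ and $C_i$ to $\law(X_i,Z_i)$. It sends the product of their
laws to $P\times Q$, because for each fixed $(x_1^n,j)$ the entry $C_i(j)$
has law $Q$. By data processing,
\[
I(X_1^n,K;C_i)\ge H\big(\law(X_i,Z_i)\,\|\,P\times Q\big).
\]
Therefore,
\[
H(K)\ge I(K;\Cp_n|X_1^n)
\overset{(a)}{=}I(X_1^n,K;\Cp_n)
\overset{(b)}{\ge}\sum_{i=1}^nI(X_1^n,K;C_i)
\overset{(c)}{\ge}nH(\Wbar_n\|P\times Q),
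\]
where $(a)$ holds because the source is independent of the codebook, $(b)$
by the chain rule and the independence of the columns, and $(c)$ by the
previous display and convexity. This is (\ref{eq:sel1}). Steps $(b)$ and
$(c)$ with $X_1^n$ omitted, using the map $(j,c)\mapsto c(j)$, give
(\ref{eq:sel2}).
\qed

\subsection{Proof of Theorem~1}
\label{s:proof}

Take $K=N_n'$. On $F_n$ the selected word is then $Y_1^n(M_n+1)$, which
enters the analysis although the decoder does not use it.

First we dispose of the overflow. If each of $\xi_1,\ldots,\xi_n$ has the
law of a fixed integrable variable $\xi\ge0$, then for every $t>0$,
\[
E\Big[\IND_{F_n}\,\frac1n\sum_{i=1}^n\xi_i\Big]
\le t\Pr(F_n)+E[(\xi-t)^+].
\]
By Lemma~B, letting $n\to\infty$ and then $t\to\infty$ shows that the
left-hand side tends to zero. The choice
$\xi_i=\lceil-\log\mu(q(X_i))\rceil$ gives
$E[\calL_n(X_1^n)]=H(K|\Cp_n)+o(n)$, and hence the equality in
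(\ref{eq:main}). The choice $\xi_i=\rho(X_i,Y_i(M_n+1))$, whose mean is
$\Dav<\infty$, gives
\begin{equation}
E_{\Wbar_n}[\rho]=E[\rho_n(X_1^n,Z_1^n)]\le D+o(1),
\label{eq:dist}
\end{equation}
since $\rho_n(X_1^n,Z_1^n)\le D$ outside $F_n$.

Next, by data processing, (\ref{eq:pyth}) and (\ref{eq:sel1}),
\[
H(\Qbar_n\|Q^*)\le H(\Wbar_n\|W^*)
\le\Big(\frac1nH(K)-R\Big)+s^*\big(E_{\Wbar_n}[\rho]-D\big).
\]
The right-hand side is at most $o(1)$, by Lemma~B and (\ref{eq:dist}).
Pinsker's inequality now shows that $\Qbar_n\to Q^*$ in total variation.

Finally,
\[
\frac1nH(K|\Cp_n)=\frac1nH(K)-\frac1nI(K;\Cp_n)
\overset{(a)}{\le}R-H(\Qbar_n\|Q)+o(1)
\overset{(b)}{\le}R-H(Q^*\|Q)+o(1),
\]
where $(a)$ uses Lemma~B and (\ref{eq:sel2}), and $(b)$ uses lower
semicontinuity. By Lemma~A(ii), this is the inequality in (\ref{eq:main}).
\qed

\medskip

{\em Remark.}
The bound on $H(K|\Cp_n)$ used only two properties of the first match:
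$H(K)\le nR+o(n)$, and (\ref{eq:dist}). It therefore holds for every
selection rule with these properties.

\section{The Exact Rate for Sources with Memory}
\label{s:memory}

The bound of Theorem~1 depends on the source only through $P$. Kontoyiannis
and Zamir \cite[Section~6]{KZ} outlined its extension to blocks of $k$
letters, with the bound $I_k/k$, where
\[
I_k\bydef I_m\big(P_k\|Q^*_{P_k,Q^k,kD},kD\big)
\]
is computed for the block distortion $k\rho_k$. They conjectured that the
best of these bounds is the true rate.

The quantity $I_k$ has a simple form. Let $\{Y_i^*\}$ be the output of the
memoryless channel $w_{s^*}(x,y)Q(dy)$ with input $\Xp$, and apply Lemma~A
to $(P_k,Q^k,k\rho_k,kD)$. Both $\Dmin$ and $\Dav$ are multiplied by $k$,
and the tilted density is $\prod_iw_s(x_i,y_i)$. Hence $s^*$ is unchanged,
the minimizer is $W_k^*=\law(X_1^k,Y_1^{*k})$, the minimum is $kR$, and,
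with $Q_k^*=\law(Y_1^{*k})$,
\begin{equation}
I_k=I(X_1^k;Y_1^{*k})=kR-H(Q_k^*\|Q^k).
\label{eq:Ik}
\end{equation}

{\em Theorem~2. The Exact Rate}:
Under the assumptions of Theorem~1,
\[
\lim_{n\to\infty}\frac1nE[\calL_n(X_1^n)]
=\lim_{n\to\infty}\frac1nH(N_n'|\Cp_n)
=\lim_{k\to\infty}\frac{I_k}{k}=\inf_k\frac{I_k}{k}.
\]
In particular, the bound of Theorem~1 is attained for every memoryless
source.

\medskip

The lower bound relies on one further known result.

\medskip

{\em Theorem~C. Marton's Inequality} \cite{M}:
Let $\nu'$ and $\nu$ be probability measures on $\{1,\ldots,L\}^n$, where
$\nu$ is a product of not necessarily identical factors. There is a
coupling of $S_1^n\sim\nu'$ and $T_1^n\sim\nu$ with
$\frac1n\sum_i\Pr\{S_i\ne T_i\}\le\sqrt{H(\nu'\|\nu)/n}$.

\medskip

The coupling is built one coordinate at a time from maximal couplings, so
it can be taken to depend measurably on $(\nu',\nu)$.

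\medskip

{\em Proof of Theorem~2.}
Keep $K=N_n'$; we already know that $E[\calL_n(X_1^n)]=H(K|\Cp_n)+o(n)$.
For $k\le n$ put $m=\lfloor n/k\rfloor$. Let $\Wbar_{n,k}$ be the average
of the laws of the first $m$ consecutive disjoint $k$-blocks of
$(X_1^n,Z_1^n)$. Its first marginal is $P_k$; call the second one
$\Qbar_{n,k}$. The proof of Lemma~1, with the columns grouped $k$ at a
time, gives
\[
mH(\Wbar_{n,k}\|P_k\times Q^k)\le H(K),
\qquad
mH(\Qbar_{n,k}\|Q^k)\le I(K;\Cp_n).
\]
From the first inequality, the block form of (\ref{eq:pyth}), Lemma~B and
(\ref{eq:dist}),
\begin{align}
mH(\Wbar_{n,k}\|W_k^*)
&\le H(K)-mkR+s^*\big(nE[\rho_n(X_1^n,Z_1^n)]-mkD\big)\nonumber\\
&\le(n-mk)(R+s^*D)+o(n),
\label{eq:block}
\end{align}
where the $o(n)$ term does not depend on $k$.

For fixed $k$, (\ref{eq:block}) shows that $\Qbar_{n,k}\to Q_k^*$ in total
variation. The last step of Section~\ref{s:proof} and (\ref{eq:Ik}) then
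yield
\begin{equation}
\limsup_{n\to\infty}\frac1nH(K|\Cp_n)
\le R-\frac1kH(Q_k^*\|Q^k)=\frac{I_k}{k}.
\label{eq:upper}
\end{equation}

For the lower bound take $k=n$ in (\ref{eq:block}), which gives
$H(\law(X_1^n,Z_1^n)\|W_n^*)=o(n)$. Fix $\epsilon>0$. Mutual information is
the supremum of its values over finite quantizations \cite{G}, and
$I_1<\infty$, so there is a measurable $\pi:\Ahat\to\{1,\ldots,L\}$ with
$I(X_1;\pi(Y_1^*))\ge I_1-\epsilon$. Put $S_i=\pi(Z_i)$ and
$T_i=\pi(Y_i^*)$. By data processing,
\[
H\big(\law(X_1^n,S_1^n)\,\|\,\law(X_1^n,T_1^n)\big)=o(n).
\]
Given $X_1^n$, the law of $T_1^n$ is a product. Apply Theorem~C
conditionally on $X_1^n$, and average using Jensen's inequality. This gives
a joint law of $(X_1^n,S_1^n,T_1^n)$, consistent with the two laws above,
for which $\delta_n=\frac1n\sum_i\Pr\{S_i\ne T_i\}\to0$. By Fano's
inequality in each coordinate and the concavity of the binary entropy $h$,
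we have $H(T_1^n|S_1^n)\le n[h(\delta_n)+\delta_n\log L]=o(n)$. Hence
\begin{equation}
I(X_1^n;T_1^n)-o(n)\le I(X_1^n;S_1^n)
\le I(X_1^n;K,\Cp_n)=I(X_1^n;K|\Cp_n)\le H(K|\Cp_n).
\label{eq:lower}
\end{equation}

It remains to remove the quantization. Given $(X_1^n,T_1^n)$, the $Y_i^*$
are independent, with laws $\law(Y_i^*|X_i,T_i)$. Write
$I(X_1^n;Y_1^{*n}|T_1^n)$ as a mean relative entropy with reference measure
$\law(Y_1^{*n}|T_1^n)$. Replacing that measure by
$\prod_i\law(Y_i^*|T_i)$ can only increase the mean, so
\[
I_n-I(X_1^n;T_1^n)=I(X_1^n;Y_1^{*n}|T_1^n)
\le\sum_{i=1}^nI(X_i;Y_i^*|T_i)\le n\epsilon.
\]
As $\epsilon$ is arbitrary, (\ref{eq:lower}) gives
$I_n\le H(K|\Cp_n)+o(n)$. Together with (\ref{eq:upper}), this shows that
\[
\inf_k\frac{I_k}{k}\le\frac{I_n}{n}
\le\frac1nH(K|\Cp_n)+o(1)\le\inf_k\frac{I_k}{k}+o(1),
\]
so the limits exist and agree. For a memoryless source, $I_k=kI_1$ by
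(\ref{eq:Ik}).
\qed

\section*{Appendix}
\appendix

\section{Proof of Lemma~A}

Let $d_s(x)=E_Q[\rho(x,Y)w_s(x,Y)]$. Since $E_P[d_0(X)]=\Dav$, we have
$d_0(x)<\infty$ for $P$-almost every $x$. Fix such an $x$, and abbreviate
$\rho(x,Y)$ to $\rho$. Then $d_s(x)$ is continuous in $s\ge0$, and for
$s>0$ its derivative is $-\ln2$ times the variance of $\rho$ under
$w_s(x,y)Q(dy)$. For any $u>\essinf\rho$, dominated convergence gives
\[
d_s(x)\le u+
\frac{E_Q\big[\rho\,2^{-s(\rho-u)}\IND_{\{\rho>u\}}\big]}{Q\{\rho\le u\}}
\to u\qquad\mbox{as }s\to\infty.
\]
Thus $d_s(x)$ decreases to $\essinf\rho$. Since $\Dmin<\Dav$, the variance
is positive on a set of $x$ of positive probability. Hence
$d(s)=E_{W_s}[\rho]=E_P[d_s(X)]$ decreases strictly from $\Dav$ to $\Dmin$,
and it is continuous by dominated convergence. This determines $s^*$.

By Jensen's inequality $0\le-\log z_s(x)\le s\,d_0(x)$, so
\[
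r(s)\bydef H(W_s\|P\times Q)=-s\,d(s)-E_P[\log z_s(X)]
\]
is finite and continuous. If $W$ has first marginal $P$ and
$E_W[\rho]<\infty$, then $\log w_{s^*}$ is $W$-integrable. Since
$w_{s^*}>0$,
\[
H(W\|P\times Q)=H(W\|W^*)+E_W[\log w_{s^*}]
=H(W\|W^*)+r(s^*)+s^*\big(D-E_W[\rho]\big),
\]
where the two relative entropies may both be infinite. For admissible $W$
the right-hand side is at least $r(s^*)$, with equality at $W^*$. So
$R=r(s^*)$, which proves~(i). Taking $s$ slightly larger than $s^*$
proves~(iii).

For an admissible $W$ with $W_Y=\Qtilde$, the chain rule, (i) and data
processing give
\[
I(W)+H(\Qtilde\|Q)=H(W\|P\times Q)\ge R+H(\Qtilde\|W^*_Y),
\]
with equality at $W=W^*$. Minimizing over such $W$ shows that the bracket
in (\ref{eq:fav}) equals $R$ at $\Qtilde=W_Y^*$ and exceeds $R$ elsewhere.
This proves~(ii).
\qed

\section{Proof of Lemma~B}

This is the standard change of measure argument. Let $R<a<c$, and choose
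$s$ as in Lemma~A(iii). Let $\{\tilde Y_i\}$ be the output of the
memoryless channel $w_s(x,y)Q(dy)$ with input $\Xp$. The process
$\{(X_i,\tilde Y_i)\}$ is stationary and ergodic. Indeed, we may write
$\tilde Y_i=\phi(X_i,U_i)$ with $\{U_i\}$ i.i.d.\ and independent of $\Xp$,
and the product of an ergodic system with a mixing one is ergodic
\cite[Chapter~2]{EW}.

Let $g_n(x_1^n)$ be the conditional probability, given $X_1^n=x_1^n$, that
\[
\rho_n(x_1^n,\tilde Y_1^n)\le D
\qquad\mbox{and}\qquad
\prod_{i=1}^nw_s(x_i,\tilde Y_i)\le2^{na}.
\]
The ergodic theorem, applied to $\rho$ and to $\log w_s$, gives
$E[g_n(X_1^n)]\to1$. The product above is the conditional density of
$\tilde Y_1^n$ with respect to $Q^n$, so
\[
g_n(x_1^n)\le2^{na}\,Q^n\{y_1^n:\rho_n(x_1^n,y_1^n)\le D\}.
\]
Thus, given a source string with $g_n\ge1/2$, the index $N_n$ is geometric
with mean at most $2^{na+1}$. By Markov's inequality,
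\[
\Pr\{N_n>2^{nc}\}\le\Pr\{g_n(X_1^n)<1/2\}+2^{1-n(c-a)}\to0.
\]
This holds for every $c>R$, and $c=b$ gives $\Pr(F_n)\to0$. Conditioning on
whether $N_n>2^{nc}$,
\[
H(N_n')\le1+nc+\Pr\{N_n>2^{nc}\}\log(M_n+1)=nc+o(n).
\]
Letting $c\downarrow R$ completes the proof.
\qed

\end{document}
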